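\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{assertion*}{Assertion}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Neumann problem in non-obtuse cones]{A direct proof of the sharp Neumann eigenvalue gap and $C^2$ regularity in non-obtuse polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edelen and Li recently proved the following two statements by a joint induction on the dimension.

\noindent $\mathbf{(P_n)}$: On a non-obtuse spherical polyhedral domain in $S^n$, every Neumann eigenfunction with eigenvalue at most $2(n+1)$ is the restriction of a spherical harmonic of degree $0$, $1$ or $2$.

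\noindent $\mathbf{(Q_n)}$: On a non-obtuse polyhedral cone in $\R^n$, weak Neumann solutions of $\Delta u=f\in C^\alpha$ are $C^{2,\beta}$ up to the boundary.

We give a short proof with no induction on the dimension. Assertion $(P_n)$, with its equality cases, comes from applying the divergence theorem to one explicit vector field, and needs no regularity theory at edges or vertices. Assertion $(Q_n)$ then follows by Campanato iteration.
\end{abstract}

\maketitle

\section{Introduction}

We give an elementary proof of the theorem of Edelen and Li \cite{EL} on the Neumann problem in non-obtuse polyhedral domains. Their theorem supplies the second derivative estimates called for in the study of Gromov's polyhedral comparison problems for scalar curvature \cite{Gromov,LiPrisms}. The domains in question are the following.

\begin{definition}[Non-obtuse cone]
A \emph{polyhedral cone} is a set
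\[
\Omega=\{x\in\R^d: N_i\cdot x\ge 0 \text{ for } i=1,\dots,k\},\qquad k\ge0,
\]
with nonempty interior, where the $N_i$ are unit vectors and no inequality is redundant. Its \emph{faces} are $F_i=\Omega\cap N_i^\perp$. Two faces are \emph{adjacent} if $\dim (F_i\cap F_j)=d-2$, and their dihedral angle is then $\arccos(-N_i\cdot N_j)$. The cone is \emph{non-obtuse} if no dihedral angle exceeds $\pi/2$. A \emph{non-obtuse spherical polyhedral domain} is the link $\Sigma=\Omega\cap S^{d-1}$ of such a cone.
\end{definition}

Given an open ball $B$, a function $u\in W^{1,2}(\Omega\cap B)$ is a weak solution of $\Delta u=f$ in $B$, with the Neumann condition on $\partial\Omega$, if
\begin{equation}\label{eq:weak}
\int_{\Omega\cap B} Du\cdot D\zeta=-\int_{\Omega\cap B} f\zeta\qquad\text{for all }\zeta\in C^1_c(B).
\end{equation}
By density, one may test with any $\zeta\in W^{1,2}(\Omega\cap B)$ that vanishes near $\partial B$.

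The classical theory of corner singularities \cite{Kondratev,Dauge,MR} relates the smoothness of $u$ at the vertex to the Neumann eigenvalues $0=\mu_0<\mu_1\le\cdots$ of $\Sigma$. Each eigenfunction $\phi_j$ gives a solution $r^{\gamma_j}\phi_j(\theta)$ with $f=0$, where
\begin{equation}\label{eq:exponent}
\gamma_j(\gamma_j+d-2)=\mu_j,\qquad \gamma_j\ge0.
\end{equation}
Convexity of $\Omega$ gives $\gamma_1\ge1$, which is the exponent needed for a gradient bound; see Escobar \cite{Escobar} and Maz'ya \cite{Mazya}. For $C^2$ regularity, all of these solutions with $\gamma_j\le2$ must be polynomials. A planar wedge of angle $\omega<\pi$ has $\gamma_1=\pi/\omega$, so obtuse angles must be excluded. Products of a non-obtuse wedge with lines and half-lines were treated by Li \cite{LiPrisms}. The general case consists of two assertions.

\begin{assertion*}[$P_n$]
On a non-obtuse spherical polyhedral domain $\Sigma\subset S^n$, the only possible Neumann eigenvalues in $[0,2(n+1)]$ are $0$, $n$ and $2(n+1)$. A nonconstant eigenfunction has eigenvalue $n$ exactly when it is the restriction of a linear form on $\R^{n+1}$, and eigenvalue $2(n+1)$ exactly when it is the restriction of a quadratic form.
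\end{assertion*}

\begin{assertion*}[$Q_n$]
For each non-obtuse polyhedral cone $\Omega\subset\R^n$ and each $\alpha\in(0,1)$, there are $\beta\in(0,1)$ and $C$ such that every solution $u$ of \eqref{eq:weak} in $B_1$ with $f\in C^\alpha(\Omega\cap B_1)$ belongs to $C^{2,\beta}(\Omega\cap B_{1/2})$ and satisfies
\[
|u|_{C^{2,\beta}(\Omega\cap B_{1/2})}\le C\big(\|u\|_{L^2(\Omega\cap B_1)}+|f|_{C^\alpha(\Omega\cap B_1)}\big).
\]
\end{assertion*}

The theorem that we reprove is:\footnote{In \cite{EL}, Assertion $(P_n)$ is printed with an equality of sets in place of an inclusion, and once with $2(n+2)$ in place of $2(n+1)$. We state what is proved there.}

\begin{theorem}[Edelen--Li \cite{EL}]\label{thm:main}
Assertions $(P_n)$ and $(Q_n)$ are true for all $n\ge1$.
\end{theorem}

This contains the implications $(Q_n)\Rightarrow(P_n)\Rightarrow(Q_{n+1})$, in terms of which the theorem is stated in \cite{EL}. For spherical simplices, that is, when $k=n+1$, we recover \cite[Corollary 1.3]{EL}, with the equality case expressed through the angles.

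\begin{cor}\label{cor:simplex}
A non-obtuse spherical simplex in $S^n$ has $\mu_1\ge2(n+1)$. The bound is attained exactly when the normals $N_i$ can be divided into two nonempty, mutually orthogonal families.
\end{cor}

\subsection{Proof strategies}

Edelen and Li derive $(P_n)$ from an integral identity for the traceless Hessian of an eigenfunction and a sharp inequality for $3$-tensors, a method they trace to Simon and to Guan and Guo. The integration requires a bounded Hessian, and this is why their proof of $(P_n)$ depends on $(Q_n)$.

We work with first derivatives instead. Let $h$ be a solution with $f=0$, homogeneous of degree $\gamma$. Put $y_i=N_i\cdot x$, and let $v_i$ be the coefficient of $N_i$ in $Dh$. On $F_j$, every $v_i$ with $i\ne j$ satisfies the Neumann condition, while $v_j$ is a linear combination of the others. The coefficients are nonnegative because $\Omega$ is non-obtuse. Formally, the vector field
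\[
\sum_{i=1}^k\big(y_i\,D|v_i|-|v_i|\,Dy_i\big)
\]
therefore has nonnegative divergence and nonpositive outward flux through the faces. Its flux through $\Sigma$ is $(\gamma-2)\int_\Sigma\sum y_i|v_i|$, so either $\gamma\ge2$ or the $v_i$ vanish. In Section \ref{sec:P} we smooth $|v_i|$ in a way that also settles the case $\gamma=2$. The field only has to be square integrable, and the weights $y_i$ reduce this to Caccioppoli's inequality. The bound $\gamma_1\ge1$ is a by-product of the argument.

The closest ideas we know of come from the hot spots problem. Atar \cite{Atar} obtains monotone Neumann eigenfunctions from a cone of directions preserved by the tangential projections along the boundary; a non-obtuse $\Omega$ is itself such a cone (see the proof of Lemma \ref{lem:normals}). Rohleder \cite{Rohleder} and Kennedy and Rohleder \cite{KR} prove such monotonicity by positivity arguments for the system satisfied by the gradient. Our smoothing is a variant of the one in the proof of Kato's inequality \cite{Kato}.

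Section \ref{sec:Q} proves $(P_n)\Rightarrow(Q_{n+1})$. As in \cite{EL}, we expand in eigenfunctions and induct over the strata of $\Omega$. We do this within Campanato's method \cite{Campanato64,Campanato65}, so that a single integral quantity has to be estimated. The $C^{1,\alpha}$ theory of convex polyhedra and the weighted solvability lemma used in \cite{EL} are then unnecessary. Apart from textbook facts, the only result we quote is Campanato's characterization of H\"older spaces.

\subsection{The use of AI}
This note, including its proofs, was written by an AI system.

\section{The assertion $(P_n)$}\label{sec:P}

From now on $d=n+1\ge2$, and $\Omega\subset\R^d$ is a non-obtuse polyhedral cone. We call $h$ \emph{Neumann harmonic} if it solves \eqref{eq:weak} with $f=0$ in every ball. We will obtain $(P_n)$ from the following Liouville theorem.

\begin{theorem}\label{thm:liouville}
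A Neumann harmonic function on $\Omega$ that is homogeneous of degree $\gamma\le2$ is a polynomial.
\end{theorem}

We begin with a classical fact, which goes back to Coxeter \cite{Coxeter}.

\begin{lemma}\label{lem:normals}
We have $a_{ij}:=-N_i\cdot N_j\ge0$ for all $i\neq j$, and $N_1,\dots,N_k$ are linearly independent.
\end{lemma}

\begin{proof}
Let $x\in\Omega$ and $\pi_ix=x-(N_i\cdot x)N_i$. Then $N_j\cdot\pi_ix=N_j\cdot x+a_{ij}\,N_i\cdot x$, and this is nonnegative if $F_j$ is adjacent to $F_i$. These inequalities define $F_i$ inside $N_i^\perp$, so $\pi_ix\in\Omega$. Now for any $j\ne i$, a choice of $x\in F_j\setminus F_i$ gives $a_{ij}\ge0$.

A linear relation can be written as $z:=\sum_{i\in I}c_iN_i=\sum_{j\notin I}c_jN_j$ with nonnegative coefficients. Taking the inner product of the two sums gives $|z|^2\le0$. Pairing $z=0$ with an interior point of $\Omega$ shows that all coefficients vanish.
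\end{proof}

Let $N_{k+1},\dots,N_d$ be a basis of $\{N_1,\dots,N_k\}^\perp$. Let $e_1,\dots,e_d$ be the basis dual to $N_1,\dots,N_d$, so that $e_i\cdot N_j=\delta_{ij}$. Given a Neumann harmonic function $h$, set
\[
y_i=N_i\cdot x,\qquad \ell_i=e_i\cdot x,\qquad v_i=e_i\cdot Dh.
\]
Thus $x=\sum_{i=1}^d\ell_iN_i$ and $Dh=\sum_{i=1}^d v_iN_i$.

Let $\cS=\bigcup_{i\ne j}(F_i\cap F_j)$. By even reflection, $h$ is smooth on $\Omega\setminus\cS$ up to the boundary. On $F_j\setminus\cS$, both $Dh$ and $x$ are orthogonal to $N_j$, which means that
\begin{equation}\label{eq:bc1}
(v_j,\ell_j)=\sum_{i\le k,\ i\ne j}a_{ij}\,(v_i,\ell_i)\qquad\text{on }F_j\setminus\cS.
\end{equation}
For $i\ne j$ the vector $e_i=D\ell_i$ is tangent to $F_j$, and we may differentiate $N_j\cdot Dh=0$ along it. Hence
\begin{equation}\label{eq:bc2}
N_j\cdot Dv_i=N_j\cdot D\ell_i=0\qquad\text{on }F_j\setminus\cS,\quad i\ne j.
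\end{equation}
The next lemma is all that we need to know near $\cS$.

\begin{lemma}\label{lem:energy}
If $i\le k$, then $y_iDv_i\in L^2(\Omega\cap B_1)$. If $i>k$, then $v_i$ is Neumann harmonic.
\end{lemma}

\begin{proof}
For $0<t<1$ we have $\Omega+te_i=\Omega\cap\{y_i\ge t\}$ if $i\le k$, and $\Omega+te_i=\Omega$ if $i>k$. So $g_t=t^{-1}(h(\cdot+te_i)-h)$ is defined on $\Omega$. It is bounded in $L^2$ on bounded sets, uniformly in $t$.

Let $\zeta\in W^{1,2}(\Omega)$ have bounded support, and, if $i\le k$, zero trace on $F_i$. Both $\zeta$ and $\zeta(\cdot-te_i)$, extended by zero, are test functions for $h$. Therefore $\int_\Omega Dg_t\cdot D\zeta=0$. Given $\eta\in C_c^1(\R^d)$, put $\psi=y_i\eta$ if $i\le k$, and $\psi=\eta$ if $i>k$. The choice $\zeta=\psi^2g_t$ gives
\[
\int_\Omega\psi^2|Dg_t|^2\le4\int_\Omega g_t^2|D\psi|^2\le C,
\]
with $C$ independent of $t$. Letting $t\to0$, we get $\psi Dv_i\in L^2(\Omega)$ by Fatou's lemma. If $i>k$, the same bound shows that $g_t\to v_i$ weakly in $W^{1,2}$ on bounded sets, so the equation for $g_t$ passes to $v_i$.
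\end{proof}

We come to the main step.

\begin{prop}\label{prop:flux}
If $h$ is homogeneous of degree $\gamma\le2$, then $v_i$ is a constant multiple of $\ell_i$ for each $i\le k$.
\end{prop}

\begin{proof}
In this proof $i$ and $j$ range over $1,\dots,k$. For $0<\eps<1$ define
\[
w_i=\sqrt{v_i^2+\ell_i^2+\eps^2},\qquad W=\sum_i\big(y_i\,Dw_i-w_i\,N_i\big).
\]
The field $W$ is smooth on $\Omega\setminus\cS$. Since $|Dw_i|\le|Dv_i|+|e_i|$, Lemma \ref{lem:energy} gives $W\in L^2(\Omega\cap B_1)$. We check three inequalities.

First, the map $V=(v_i,\ell_i,\eps)$ has harmonic components and $w_i=|V|$. By Lagrange's identity,
\[
w_i^3\,\Delta w_i=\sum_{m=1}^d\big(|V|^2|\partial_mV|^2-(V\cdot\partial_mV)^2\big)\ge|\ell_iDv_i-v_iD\ell_i|^2 .
\]
As $Dy_i=N_i$ and $y_i\ge0$, it follows that
\begin{equation}\label{eq:div}
\Div W=\sum_iy_i\,\Delta w_i\ \ge\ J:=\sum_iy_i\,\frac{|\ell_iDv_i-v_iD\ell_i|^2}{(v_i^2+\ell_i^2+1)^{3/2}}\ \ge0.
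\end{equation}

Second, consider $F_j\setminus\cS$, where the outward normal is $\nu=-N_j$. Each term $y_i\,\nu\cdot Dw_i$ vanishes there: by \eqref{eq:bc2} if $i\ne j$, and because $y_j=0$ if $i=j$. By \eqref{eq:bc1} and the triangle inequality in $\R^2$,
\begin{equation}\label{eq:face}
W\cdot\nu=w_j-\sum_{i\ne j}a_{ij}w_i\le\eps+|(v_j,\ell_j)|-\sum_{i\ne j}a_{ij}|(v_i,\ell_i)|\le\eps.
\end{equation}
Here we used the angle condition $a_{ij}\ge0$.

Third, $v_i$ and $\ell_i$ are homogeneous of degrees $\gamma-1$ and $1$, so
\begin{equation}\label{eq:radial}
W\cdot x=\sum_iy_i\,(x\cdot Dw_i-w_i)=\sum_iy_i\,\frac{(\gamma-2)v_i^2-\eps^2}{w_i}\le0.
\end{equation}

Now let $\eta=1-|x|$ and $\chi_s=\min\{1,(s^{-1}\dist(\cdot,\cS)-1)_+\}$, with $\chi_s=1$ if $\cS$ is empty. By \eqref{eq:radial} we have $W\cdot D\eta\ge0$. The divergence theorem for $\eta\chi_sW$ on $\Omega\cap B_1$, together with \eqref{eq:div} and \eqref{eq:face}, therefore gives
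\[
\int_{\Omega\cap B_1}\eta\chi_sJ\le\eps\,\mathcal H^{d-1}(\partial\Omega\cap B_1)+\int_{\Omega\cap B_1}|W||D\chi_s|.
\]
The set $\cS$ lies in finitely many subspaces of codimension two. So in $B_1$ the function $|D\chi_s|\le s^{-1}$ is supported on a set $U_s$ of volume $O(s^2)$. The last integral is then at most $C\|W\|_{L^2(\Omega\cap U_s)}$, which tends to $0$ with $s$.

Let $s\to0$ and then $\eps\to0$. Since $J$ does not depend on $\eps$, we find that $J=0$ in the interior of $\Omega\cap B_1$. Hence $v_i/\ell_i$ is a constant $c_i$ on some interior ball where $\ell_i\ne0$. The harmonic function $v_i-c_i\ell_i$ then vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
If $\gamma\le-d/2$, then $h\in L^2(\Omega\cap B_1)$ forces $h=0$. So by induction we may assume the theorem for the degree $\gamma-1$. By Lemma \ref{lem:energy}, $v_i$ is then a polynomial for $i>k$. For $i\le k$ it is linear, by Proposition \ref{prop:flux}. Thus $Dh$ is a polynomial, and so is $h$.
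\end{proof}

\begin{proof}[Proof of $(P_n)$]
Let $\phi$ be a Neumann eigenfunction of $\Sigma=\Omega\cap S^n$ with eigenvalue $\mu\in(0,2(n+1)]$. Write $\mu=\gamma(\gamma+n-1)$ with $0<\gamma\le2$. The function $h=r^\gamma\phi(\theta)$ is in $W^{1,2}$ on bounded subsets of $\Omega$. For $\zeta\in C^1_c(\R^d)$ and $b(r)=\int_\Sigma\zeta(r\theta)\phi(\theta)\,d\theta$ we have
\[
\int_\Omega Dh\cdot D\zeta=\int_0^\infty\big(\gamma r^{\gamma-1}b'+\mu r^{\gamma-2}b\big)r^n\,dr=\int_0^\infty\big(\gamma r^{\gamma+n-1}b\big)'\,dr=0.
\]
By Theorem \ref{thm:liouville}, $h$ is a harmonic polynomial. So either $\gamma=1$ and $\mu=n$, or $\gamma=2$ and $\mu=2(n+1)$.

Conversely, on $S^n$ a linear form satisfies $-\Delta\phi=n\phi$, and a quadratic form satisfies $-\Delta\phi=2(n+1)\phi+\mathrm{const}$. If $\phi$ is a nonconstant eigenfunction, this determines its eigenvalue.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simplex}]
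The $N_i$ span $\R^{n+1}$, so no nonzero linear form satisfies the Neumann condition. A quadratic form $x\cdot Mx$, with $M$ symmetric, satisfies it exactly when every $N_i$ is an eigenvector of $M$. Distinct eigenspaces are orthogonal, so a nonzero traceless $M$ of this kind exists exactly when the normals split as stated.
\end{proof}

\section{The implication $(P_n)\Rightarrow(Q_{n+1})$}\label{sec:Q}

Assertion $(Q_1)$ concerns the equation $u''=f$ and is immediate. To complete the proof of Theorem \ref{thm:main}, it remains to prove $(Q_d)$ for $d=n+1\ge2$. We keep the notation $y_i$, $e_i$ from Section \ref{sec:P}.

For $x\in\Omega$ define
\[
I(x)=\{i\le k:y_i(x)=0\},\qquad \rho(x)=\min\{y_i(x):i\le k,\ i\notin I(x)\},
\]
with $\min\emptyset=\infty$. In $B_{\rho(x)}(x)$, the cone $\Omega$ coincides with its tangent cone
\[
\Omega_x=\{y_i\ge0\text{ for all }i\in I(x)\}=x+\Omega_x,
\]
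which is non-obtuse by Lemma \ref{lem:normals}. There are finitely many such cones, and their links are Lipschitz domains, hence have discrete Neumann spectra. So there is $\delta=\delta(\Omega)>0$ such that none of their exponents \eqref{eq:exponent} lies in $(2,2+\delta)$.

Let $\cP_x$ be the space of polynomials $p$ of degree at most $2$ such that $N_i\cdot Dp=0$ on $\{y_i=0\}$ for all $i\in I(x)$. We use the scaled norms
\[
\|g\|_{x,r}^2=r^{-d}\int_{\Omega\cap B_r(x)}|g|^2 .
\]
Assertion $(P_n)$ enters only through the next lemma.

\begin{lemma}\label{lem:constant}
Let $x\in\Omega$ and $R\le\rho(x)$, and let $h$ solve \eqref{eq:weak} in $B_R(x)$ with constant right-hand side. Then there is $q\in\cP_x$ with
\[
\|D(h-q)\|_{x,R/2}\le2^{-1-\delta}\|Dh\|_{x,R}.
\]
\end{lemma}

\begin{proof}
Expand $h(x+r\theta)=\sum_{j\ge0} b_j(r)\phi_j(\theta)$ in an orthonormal basis of Neumann eigenfunctions of the link of $\Omega_x$. Testing with functions $\psi(r)\phi_j(\theta)$ shows that $b_j''+nr^{-1}b_j'-\mu_jr^{-2}b_j$ vanishes for $j\ge1$ and is constant for $j=0$. Since $\int_0^R|b_j'|^2r^n\,dr<\infty$, the singular solutions $r^{1-n-\gamma_j}$ (or $\log r$, if $n=1$ and $j=0$) do not occur. Thus $b_0=c_0+c\,r^2$, and $b_j=c_jr^{\gamma_j}$ for $j\ge1$.

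Let $q$ be the sum of the terms with $\gamma_j\le2$. By $(P_n)$ we have $q\in\cP_x$. For $r\le R$, Parseval's identity gives $\|D(h-q)\|_{x,r}\le\|Dh\|_{x,r}$ and
\[
\|D(h-q)\|_{x,r}^2=\sum_{\gamma_j\ge2+\delta}\gamma_j\,c_j^2\,r^{2\gamma_j-2}.
\]
Compare $r=R/2$ with $r=R$.
\end{proof}

\subsection{Regularity estimate}

Let $u$, $f$ and $\alpha$ be as in $(Q_d)$, and fix any $\beta\in(0,\alpha]$ with $\beta<\delta$. Constants $C$ depend only on $\Omega$, $\alpha$ and $\beta$. Put $\Lambda=\|u\|_{L^2(\Omega\cap B_1)}+|f|_{C^\alpha(\Omega\cap B_1)}$. Testing \eqref{eq:weak} with $\eta^2u$, for a cutoff function $\eta$, gives
\begin{equation}\label{eq:caccioppoli}
\|Du\|_{L^2(\Omega\cap B_{3/4})}\le C\Lambda.
\end{equation}
For $x\in\Omega$ and $B_r(x)\subset B_1$, define the excess
\[
E(x,r)=r^{-1-\beta}\min_{p\in\cP_x}\|D(u-p)\|_{x,r}.
\]
If $I(x)\subset I(x')$, then $\cP_{x'}\subset\cP_x$. If also $B_r(x)\subset B_{r'}(x')$, we therefore have
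\begin{equation}\label{eq:compare}
E(x,r)\le(r'/r)^{1+\beta+d/2}E(x',r').
\end{equation}

\begin{lemma}[Decay about a fixed center]\label{lem:fixed}
If $x\in\Omega$, $0<r\le R\le\rho(x)$ and $B_R(x)\subset B_1$, then $E(x,r)\le C(E(x,R)+\Lambda)$.
\end{lemma}

\begin{proof}
Let $H$ be the closure of $C_c^1(B_R(x))$ in $W^{1,2}(\Omega\cap B_R(x))$. Integration along rays from $x$ gives $\|\zeta\|_{x,R}\le CR\|D\zeta\|_{x,R}$ for $\zeta\in H$. By the Riesz representation theorem, there is $w\in H$ solving \eqref{eq:weak} in $B_R(x)$ with right-hand side $f-f(x)$, and
\[
\|Dw\|_{x,R}\le CR\,\|f-f(x)\|_{x,R}\le C\Lambda R^{1+\beta}.
\]
Let $p$ attain the minimum in $E(x,R)$. Lemma \ref{lem:constant} applies to $h=u-p-w$ and gives $q\in\cP_x$ with
\[
\|D(u-p-q)\|_{x,R/2}\le2^{-1-\delta}\|D(u-p)\|_{x,R}+C\|Dw\|_{x,R}.
\]
Hence $E(x,R/2)\le2^{\beta-\delta}E(x,R)+C\Lambda$. Since $2^{\beta-\delta}<1$, iteration proves the lemma for $r=2^{-m}R$. The remaining radii are covered by \eqref{eq:compare}.
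\end{proof}

When a ball reaches a new face, we move its center onto that face. This can happen at most $k$ times, which gives a bound that is uniform in the center.

\begin{lemma}[Decay about every center]\label{lem:all}
Let $\tau=\frac1{4(k+1)}$. Then $E(x,r)\le C\Lambda$ for all $x\in\Omega$ with $|x|\le\frac12$ and all $0<r\le\tau$.
\end{lemma}

\begin{proof}
We prove the bound whenever $|x|\le\frac12+m\tau$, where $m=\#I(x)$, by downward induction on $m$. For such $x$ we have $B_\tau(x)\subset B_{3/4}$. Put $A=1+\max_i|e_i|$ and $\sigma=\tau/A$. For $\sigma\le r\le\tau$ the bound follows from \eqref{eq:caccioppoli}, with $p=0$. So let $r<\sigma$.

If $\rho(x)\ge\sigma$, apply Lemma \ref{lem:fixed} with $R=\sigma$. This covers the initial case $m=k$, in which $\rho(x)=\infty$.

If $\rho(x)<\sigma$, let $R=\max\{r,\rho(x)\}<\sigma$. Either $R=r$ or Lemma \ref{lem:fixed} applies, so $E(x,r)\le C(E(x,R)+\Lambda)$. Choose $i\le k$ with $y_i(x)=\rho(x)$, and set $x'=x-\rho(x)e_i$. This makes $y_i$ zero and leaves the other $y_j$ unchanged, so $x'\in\Omega$ and $I(x')=I(x)\cup\{i\}$. Moreover,
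\[
B_R(x)\subset B_{AR}(x'),\qquad AR\le\tau,\qquad |x'|\le\tfrac12+(m+1)\tau.
\]
By \eqref{eq:compare} and the inductive hypothesis, $E(x,R)\le CE(x',AR)\le C\Lambda$.
\end{proof}

We conclude with the integral characterization of $C^{1,\beta}$.

\begin{theorem}[Campanato \cite{Campanato64}]\label{thm:campanato}
Let $G\subset\R^d$ be bounded, open and convex, and let $0<\beta<1$. Suppose that $\|g\|_{L^2(G)}\le K$, and that for every $x\in\overline G$ and $r>0$ there is an affine function $L$ with
\[
\int_{G\cap B_r(x)}|g-L|^2\le K^2r^{d+2+2\beta}.
\]
Then $g\in C^{1,\beta}(\overline G)$ and $|g|_{C^{1,\beta}(\overline G)}\le C(G,\beta)K$.
\end{theorem}

\begin{proof}[Proof of $(Q_{n+1})$]
Let $G$ be the interior of $\Omega\cap B_{1/2}$. Each component of $Du$ satisfies the hypotheses of Theorem \ref{thm:campanato} with $K=C\Lambda$. For $r\le\tau$ this is Lemma \ref{lem:all}, and for $r>\tau$ it follows from \eqref{eq:caccioppoli} with $L=0$. Hence $|Du|_{C^{1,\beta}(\overline G)}\le C\Lambda$. Finally, since $G$ is convex,
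\[
\sup_G|u|\le C\big(\|u\|_{L^2(G)}+\sup_G|Du|\big)\le C\Lambda.
\]
This proves $(Q_{n+1})$, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
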